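\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\ind}{\mathbf 1}
\newcommand{\db}{\bar d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\sd}{sd}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{On the Bernoulli property under interlaced dependence conditions}
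\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Ornstein asked whether a strong mixing condition, with no rate, forces a stationary process to be isomorphic to a Bernoulli shift. We study the interlaced form of this question, in which dependence is measured between arbitrary separated index sets, and obtain three affirmative answers. First, we settle the version in which variance is replaced by entropy in the definition of the interlaced maximal correlation $\rho^*$: a stationary field on $\Z^d$ is Bernoulli as soon as the resulting coefficient is less than one for a single gap. Second, a weakly mixing field is Bernoulli if events on separated sets are extremally independent with any uniform power gain, and in particular if they satisfy any nontrivial hypercontractive inequality. Third, a finite-state sequence with $\rho^*(g)<1$ for some $g$ is Bernoulli if the information that its past carries about the next $L$ symbols is $o(\sqrt L)$ along a subsequence. We do not decide the question for $\rho^*$ without this last restriction. All three results come from a new criterion for the Bernoulli property, which requires only a fixed positive fraction of long blocks to be matched. It is verified by a concentration inequality for randomly thinned dependent variables.
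\end{abstract}

\section{Introduction}

Let $X=\{X_v\}_{v\in\Z^d}$ be a stationary random field. We call $X$ \emph{Bernoulli} if the shift action on its path space is measure-theoretically isomorphic to that of an i.i.d.\ field. This paper is concerned with deducing the Bernoulli property from a bound on the dependence between the $\sigma$-fields
\begin{equation}\label{eq:sigma}
\cF(S)=\sigma(X_v:\ v\in S),\qquad S\subset\Z^d,
\end{equation}
of separated sets.

For finite-state sequences, \citet{FO70} proved that absolute regularity implies the Bernoulli property. In the 1970s Ornstein asked whether strong mixing is already enough. The problem is Question 4 in the survey of \citet[Section 2.7]{Br05}, where it is recorded as open even under $\rho$-mixing and under the interlaced condition of $\rho^*$-mixing. The affirmative results quoted there, due to Martin and to Strittmatter, require a sufficiently fast mixing rate. Some hypothesis beyond triviality of the one-sided tails is needed, in view of the non-Bernoulli Kolmogorov processes of \citet{Or74} and \citet{Ka82}.

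The difficulty is that coefficients such as $\alpha$, $\rho$ and $\rho^*$ test one pair of events at a time, whereas the very weak Bernoulli condition asks for a coupling of whole conditional laws. Given the past, the law of a long future block may be almost singular with respect to its unconditional law, although each fixed future event keeps almost its original probability.

Another route to the Bernoulli property goes through concentration of measure. \citet{MS94} showed that the blowing-up property implies it, and that a restricted form of blowing-up characterizes it; see \citet[Section III.4]{Sh96}. Concentration also underlies the weak Pinsker theorem of \citet{Au18}. For recent related work on random fields, see \citet{CGT26} on finitary codings and \citet{Au26} on equilibrium measures. The usual proofs of concentration for dependent variables require weak dependence to survive conditioning on some of the coordinates. A bound on the dependence between $\cF(S)$ and $\cF(T)$ gives no such control, and none is assumed here.

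Our first result, Theorem \ref{Thm:ent}, answers the entropic version of the interlaced question. The square of the maximal correlation is the factor by which conditional expectation contracts variance. We show that if conditional expectation between separated sets contracts \emph{entropy} by any fixed factor less than one, then $X$ is Bernoulli. The factor need not tend to zero with the gap, the state space is arbitrary, and so is $d$. Theorem \ref{Thm:hyp} reaches the same conclusion from a hypothesis on rare events: a joint occurrence on separated sets should be less likely than the likeliest single occurrence by a fixed power. Theorem \ref{Thm:rho} treats $\rho^*$ itself, under a growth condition on the excess entropy. We stress that Ornstein's question for $\rho^*$-mixing with no further assumption is not settled in this paper. Example \ref{Exa:sharp} shows that the estimate which limits our argument cannot be improved.

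The proofs have two parts. In the first, we assign a family of separated blocks at random to several classes. For a fixed configuration, a statistic that depends little on each block takes nearly the same value on every class. A large deviation of the statistic is therefore seen by all classes at once, and our hypotheses make this unlikely. It follows that any two sets of configurations that are not too small contain elements which agree on a fixed fraction of the blocks. The second part, Theorem \ref{Thm:crit}, shows that a fixed fraction is enough, because the unmatched blocks can be treated again at a smaller scale.

Several ingredients have precedents. Random splitting of the index set was used by \citet{Br92} and \citet{BS93} to bound moments of sums under $\rho^*$. Passing from a variance inequality to exponential tails goes back to \citet{GM83} and \citet{AS94}, and related arguments for high-dimensional expanders appear in \citet{DH24}. Block-by-block coupling controlled by the chain rule is due to \citet{Ma86}. Improving a partial match over successive scales is akin to the nesting arguments used for extensions of Bernoulli shifts \citep{Ru78}. The last step of our proof is the almost block independence argument of \citet{Sh79}.

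\subsection{The setting}

Throughout, $X$ takes values in a standard Borel space. We allow Bernoulli shifts of infinite entropy, and count the one-point system as Bernoulli. A \emph{finite-valued factor} of $X$ is a field $Y_v=\varphi(\{X_{v+w}\}_{w\in\Z^d})$, where $\varphi$ is a measurable map into a finite set $\cA$. Distances in $\Z^d$ are taken in the maximum norm. Sets are \emph{$g$-separated} if any two of them are at distance at least $g\ge1$.

Let $Y$ be a stationary $\cA$-valued field. Write $\Lambda_L=\{1,\dots,L\}^d$, and let $\mu_L$ be the law of $Y_{\Lambda_L}=\{Y_v\}_{v\in\Lambda_L}$. With $H$ denoting Shannon entropy, the entropy rate is $h=\lim_L L^{-d}H(Y_{\Lambda_L})$. The chain rule in lexicographic order gives
\begin{equation}\label{eq:inf}
H(Y_R)\ge |R|\,h\qquad\text{for every finite }R\subset\Z^d.
\end{equation}
Define the \emph{excess entropy} $\cE(L)$, and a shifted version $e_L$, by
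\begin{equation}\label{eq:excess}
\cE(L)=H(Y_{\Lambda_L})-L^dh,\qquad e_L=1+\cE(L).
\end{equation}
Then $0\le\cE(L)=o(L^d)$. When $d=1$, $\cE(L)$ is the mutual information between $\{Y_v\}_{v\le0}$ and $(Y_1,\dots,Y_L)$.

\subsection{Interlaced dependence coefficients}

For a bounded random variable $f\ge0$, let $\Ent(f)=\E[f\log f]-\E f\log\E f$. For $\sigma$-fields $\cF$ and $\cG$, set
\begin{equation}\label{eq:coef}
\rho(\cF,\cG)^2=\sup_f\frac{\Var(\E[f\mid\cG])}{\Var(f)},
\qquad
\eta(\cF,\cG)=\sup_f\frac{\Ent(\E[f\mid\cG])}{\Ent(f)}.
\end{equation}
Both suprema run over bounded, nonnegative, nonconstant $\cF$-measurable $f$, and an empty supremum is $0$. The coefficient $\rho$ is the maximal correlation. The coefficient $\eta$ is the strong data processing constant of \citet{AG76}; see also \citet{Ra16}. One has $\rho^2\le\eta\le1$, and $\eta=\rho^2$ for jointly Gaussian vectors.

\begin{Def}
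For $g\ge1$, let
\[
\rho^*(g)=\sup\rho(\cF(S),\cF(T)),\qquad \eta^*(g)=\sup\eta(\cF(S),\cF(T)),
\]
where the suprema are over all finite $g$-separated sets $S,T\subset\Z^d$. The field is \emph{$\rho^*$-mixing} if $\rho^*(g)\to0$ as $g\to\infty$.
\end{Def}

\section{Main results}

\subsection{Entropy contraction and rare events}

\begin{Thm}\label{Thm:ent}
Let $X$ be a stationary field on $\Z^d$. If $\eta^*(g)<1$ for some $g\ge1$, then $X$ is Bernoulli.
\end{Thm}

The next result involves only probabilities of intersections. The bound $\P(B_1\cap\dots\cap B_k)\le\max_j\P(B_j)$ always holds, and we ask that its exponent be improved by an arbitrarily small amount.

\begin{Thm}\label{Thm:hyp}
Let $X$ be a weakly mixing stationary field on $\Z^d$. Suppose there are $g\ge1$, $k\ge2$, $\gamma>1$ and a sequence $a(n)=o(n)$ such that
\begin{equation}\label{eq:hyp}
\P(B_1\cap\dots\cap B_k)\le e^{a(|S_1|+\dots+|S_k|)}\max_{1\le j\le k}\P(B_j)^\gamma
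\end{equation}
for all finite $g$-separated sets $S_1,\dots,S_k$ and all $B_j\in\cF(S_j)$. Then $X$ is Bernoulli.
\end{Thm}

\begin{Rem}
For $k=2$ and constant $a$, condition \eqref{eq:hyp} bounds the coefficient of tail dependence of \citet{LT96} away from one, uniformly over functions of separated sets. The condition also follows, with $\gamma=k/p$, from any improvement
\[
\E|f_1\cdots f_k|\le C\|f_1\|_p\cdots\|f_k\|_p,\qquad p<k,
\]
of H\"older's inequality for $\cF(S_j)$-measurable $f_j$. Weak mixing serves only to remove the prefactor, and is not needed if $a\equiv0$. It cannot be dropped in general, since an equal mixture of two different i.i.d.\ fields satisfies $\P(B_1\cap B_2)\le2\P(B_1)\P(B_2)$.
\end{Rem}

\begin{Exa}
The hypothesis of Theorem \ref{Thm:hyp} does not imply strong mixing. Let $X$ be a stationary Gaussian sequence whose spectral density lies between two positive constants $b_1\le b_2$. Comparing the variances of the sum and the difference of two linear forms with disjoint supports shows that their correlation is at most $r=(b_2-b_1)/(b_2+b_1)$. Gaussian hypercontractivity, in the form stated in \citet[Proposition 3.3]{BD25}, gives
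\[
\P(B_1\cap B_2)\le\big(\P(B_1)\P(B_2)\big)^{1/(1+r)}
\]
for events on disjoint index sets. So \eqref{eq:hyp} holds with $\gamma=2/(1+r)$. If the spectral density has a jump, then $X$ is not strongly mixing \citep{KR60,HS67}. These sequences are well known to be Bernoulli, and serve here only to locate the hypothesis.
\end{Exa}

\subsection{Maximal correlation}

For $\rho^*$ itself we have the following result on sequences.

\begin{Thm}\label{Thm:rho}
Let $d=1$, and suppose that the stationary sequence $X$ satisfies $\rho^*(g)<1$ for some $g\ge1$. Let $Y$ be a finite-valued factor of $X$ whose excess entropy satisfies
\begin{equation}\label{eq:sqrt}
\liminf_{L\to\infty}\frac{\cE(L)}{\sqrt L}=0.
\end{equation}
Then $Y$ is Bernoulli. In particular, a finite-state $\rho^*$-mixing sequence that satisfies \eqref{eq:sqrt} is Bernoulli.
\end{Thm}

\begin{Rem}
A sequence with trivial tails and bounded $\cE$ is information regular, hence absolutely regular, and is covered by \citet{FO70}. Theorem \ref{Thm:rho} allows $\cE$ to grow like any power below $1/2$, and asks for no mixing rate. By Theorems \ref{Thm:ent} and \ref{Thm:rho}, a finite-state $\rho^*$-mixing sequence that is not Bernoulli must have $\eta^*(g)=1$ for every $g$, and $\cE(L)\ge c\sqrt L$ for some $c>0$ and all large $L$.
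\end{Rem}

\subsection{A partial matching criterion}\label{se:crit}

The three theorems are deduced from a criterion that makes no mention of mixing coefficients. Let $Y$ be a stationary $\cA$-valued field. For $\ell\le L$, let $Q_1,\dots,Q_N$, with $N=\lfloor L/\ell\rfloor^d$, be the cubes of the form $\ell v+\Lambda_\ell$, $v\in\Z^d$, that lie in $\Lambda_L$. We say that $y,y'\in\cA^{\Lambda_L}$ are \emph{$(\ell,\delta,\epsilon)$-matched} if there is a set $J\subset\{1,\dots,N\}$ with $|J|=\lceil\delta N\rceil$ such that $y$ and $y'$ differ at no more than $\epsilon L^d$ sites of $\bigcup_{i\in J}Q_i$.

\begin{Def}\label{Def:match}
The field $Y$ has the \emph{partial matching property} if there are $\delta\in(0,1/4]$, an infinite set $\cL$ of positive integers, and a function $\ell_0(\epsilon)$ for which the following holds. Let $\epsilon\in(0,1)$, $\ell\ge\ell_0(\epsilon)$ and $K\ge1$. Then for all sufficiently large $L\in\cL$ there is a set $G\subset\cA^{\Lambda_L}$ with $\mu_L(G)\ge1-\epsilon$ such that, whenever
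\[
A,B\subset G,\qquad \min\{\mu_L(A),\mu_L(B)\}\ge \exp(-Ke_L),
\]
some $y\in A$ and $y'\in B$ are $(\ell,\delta,\epsilon)$-matched.
\end{Def}

\begin{Thm}\label{Thm:crit}
A finite-valued stationary field with the partial matching property is Bernoulli.
\end{Thm}

\begin{Rem}
For $d=1$ the converse also holds, so the property characterizes Bernoulli sequences. Indeed, a Bernoulli sequence has the almost blowing-up property \citep[Section III.4]{Sh96}. This provides sets $G_L$ with $\mu_L(G_L)\to1$ and, for each $\epsilon$, a constant $c>0$ with the following property: for large $L$, any two subsets of $G_L$ of measure at least $e^{-cL}$ contain words that differ in at most $\epsilon L$ places altogether. It remains to note that $e_L=o(L)$. The content of Theorem \ref{Thm:crit} is that nothing needs to be assumed on a fraction $1-\delta$ of the blocks.
\end{Rem}

\section{Preliminaries}

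Section \ref{se:facts} lists the known facts that we use. Section \ref{se:spread} reduces the hypotheses of Theorems \ref{Thm:ent} and \ref{Thm:hyp} to a common one. The concentration inequality and its consequence for matchings are proved in Section \ref{se:conc}.

\subsection{Entropy, couplings and Bernoulli shifts}\label{se:facts}

Write $D(\nu\|\mu)$ for relative entropy, and let $h_2(x)=-x\log x-(1-x)\log(1-x)$, so that $h_2\le\log2$. The data processing inequality, applied to the partition $\{A,A^c\}$, gives
\begin{equation}\label{eq:binary}
D(\nu\|\mu)\ge\nu(A)\log\frac1{\mu(A)}-h_2(\nu(A)).
\end{equation}

For laws $\nu,\nu'$ on $\cA^R$ with $R$ finite, $\db(\nu,\nu')$ is the smallest expected fraction of sites of disagreement over all couplings. The $\db$-distance between two stationary fields is the limit of the $\db$-distances between their laws on $\Lambda_L$. We need three results of Ornstein theory; see \citet{Or74} for $d=1$, and \citet{KW72} and \citet{OW87} in general.
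\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} A factor of a Bernoulli field is Bernoulli.
\item\label{O2} A $\db$-limit of $\cA$-valued Bernoulli fields is Bernoulli.
\item\label{O3} A field whose $\sigma$-field is generated by an increasing sequence of Bernoulli factors is Bernoulli.
\end{enumerate}

We also use the bounded differences inequality \citep{Mc89}. Let $J$ be a random subset of $\{1,\dots,M\}$ whose elements are included independently. If $\psi(J)$ changes by at most $1$ when one element is added or removed, then for all real $\lambda$ and all $s>0$,
\begin{equation}\label{eq:mcd}
\E e^{\lambda(\psi(J)-\E\psi(J))}\le e^{\lambda^2M/8},
\qquad
\P\big(|\psi(J)-\E\psi(J)|>s\big)\le2e^{-2s^2/M}.
\end{equation}

\subsection{Spreading of events}\label{se:spread}

The following condition says that an event cannot nearly force events of comparable rarity on several other sets. The name follows \citet{AG76}.

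\begin{Def}\label{Def:spread}
Let $k\ge1$ and $c,\theta\in(0,1)$. A tuple of $\sigma$-fields $(\cF_0,\dots,\cF_k)$ is \emph{$(c,\theta)$-spreading} if, for all $A\in\cF_0$ and $B_j\in\cF_j$, $1\le j\le k$,
\begin{equation}\label{eq:spread}
0<\P(A)\le\tfrac23,\quad \P(B_1\cap\dots\cap B_k\mid A)\ge1-c
\quad\Longrightarrow\quad \max_{1\le j\le k}\P(B_j)\ge\P(A)^\theta .
\end{equation}
The field $X$ is \emph{spreading} if there are $g,k,c,\theta$ such that $(\cF(S_0),\dots,\cF(S_k))$ is $(c,\theta)$-spreading for all finite $g$-separated sets $S_0,\dots,S_k$.
\end{Def}

Note that \eqref{eq:spread} holds automatically if one of the $\sigma$-fields is trivial, so empty index sets cause no difficulty.

\begin{Lem}\label{Lem:spread}
Under the hypotheses of either Theorem \ref{Thm:ent} or Theorem \ref{Thm:hyp}, the field $X$ is spreading.
\end{Lem}

\begin{proof}
Suppose first that $\eta=\eta^*(g)<1$. Take $k=1$ and $c\le1/2$, and let $A,B_1$ satisfy the premises of \eqref{eq:spread}. For $f=\ind_A/\P(A)$ we have $\Ent(f)=\log(1/\P(A))$. Moreover, $\Ent(\E[f\mid\cF(S_1)])$ is the relative entropy of $\P(\cdot\mid A)$ with respect to $\P$ on $\cF(S_1)$. By \eqref{eq:binary},
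\[
(1-c)\log\frac1{\P(B_1)}\le\eta\log\frac1{\P(A)}+h_2(c)
\le\Big(\eta+\frac{h_2(c)}{\log(3/2)}\Big)\log\frac1{\P(A)}.
\]
For small $c$ this gives \eqref{eq:spread} with some $\theta<1$.

Now assume the hypotheses of Theorem \ref{Thm:hyp}. We first remove the prefactor by intersecting distant translates, a device used for $\rho^*$ by \citet{Br93}. Fix $S_j$ and $B_j$ as in \eqref{eq:hyp}, and let $n=\sum_j|S_j|$. Write $C^v$ for the translate of an event $C$ by $v\in\Z^d$. By weak mixing there is a sequence $v\to\infty$ along which $\P(C\cap C^v)\to\P(C)^2$ for each of the events $C=B_1,\dots,B_k$ and $C=\bigcap_jB_j$. For large $v$, the sets $S_j\cup(S_j+v)$ are $g$-separated and have total size $2n$. Repeating this doubling $r$ times and applying \eqref{eq:hyp}, we obtain
\[
\P\Big(\bigcap_jB_j\Big)^{2^r}\le e^{a(2^rn)}\max_j\P(B_j)^{\gamma2^r}.
\]
Taking $2^r$-th roots and letting $r\to\infty$ shows that \eqref{eq:hyp} holds with $a\equiv0$.

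Define $c$ by $1-c=(2/3)^{(\gamma-1)/2}$. Under the premises of \eqref{eq:spread},
\[
\P(A)^{(\gamma+1)/2}\le(1-c)\P(A)\le\P\Big(\bigcap_jB_j\Big)\le\max_j\P(B_j)^\gamma .
\]
So \eqref{eq:spread} holds with $\theta=(\gamma+1)/(2\gamma)$.
\end{proof}

\subsection{Concentration after random thinning}\label{se:conc}

In this subsection $Z=(Z_1,\dots,Z_M)$ is a random vector with values in a finite product set. No stationarity is assumed. For $J\subset\{1,\dots,M\}$, write $Z_J=\{Z_i\}_{i\in J}$. We consider two hypotheses, each with its own thinning probability $p$.
\begin{enumerate}
\item[(S)] For all pairwise disjoint $J_0,\dots,J_k$, the tuple $(\sigma(Z_{J_0}),\dots,\sigma(Z_{J_k}))$ is $(c,\theta)$-spreading. Here we set $p=1/(k+1)$.
\item[(R)] For all disjoint $J,J'$, we have $\rho(\sigma(Z_J),\sigma(Z_{J'}))\le\rho$, where $\rho<1$. Here we set $p=1/2$.
\end{enumerate}
Let $\E_J$ denote expectation over a set $J$ that contains each index independently with probability $p$.

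\begin{Pro}\label{Pro:conc}
For each $J\subset\{1,\dots,M\}$, let $f_J(z)$ be a real function that depends only on $z_J$. Assume that
\begin{equation}\label{eq:bd}
|f_{J\cup\{i\}}(z)-f_J(z)|\le1\qquad\text{for all }J,\ i,\ z.
\end{equation}
Put $F(z)=\E_Jf_J(z)$, and let $m$ be a median of $F(Z)$. The following bounds hold for all $t\ge0$.
\begin{enumerate}[label=(\alph*)]
\item Under {\rm(S)}, $\P(|F(Z)-m|>t)\le2\exp(-\kappa t^2/M)$, where $\kappa>0$ depends only on $k,c,\theta$.
\item Under {\rm(R)}, $\P(|F(Z)-m|>t)\le8\exp\big(-t\sqrt{1-\rho}/(6\sqrt M)\big)$.
\end{enumerate}
\end{Pro}

\begin{proof}
We write $f_J$ and $F$ for $f_J(Z)$ and $F(Z)$. The family $\{-f_J\}$ also satisfies \eqref{eq:bd}, so it suffices to bound the upper tail by half of the stated quantity.

\medskip\noindent\textit{Proof of (a).}
Let $q(t)=\P(F>m+t)$ and $\theta_1=(1+\theta)/2$. Choose $b\in(0,1/3]$ so small that
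\begin{equation}\label{eq:b}
\frac b{1-b}\le c,\qquad \frac{1+b}{1-b}<2^{1-\theta/\theta_1}.
\end{equation}
Then choose $C>0$ such that $2(k+1)e^{-2C^2u}\le be^{-u/\theta_1}$ for all $u\ge\log2$. We claim that
\begin{equation}\label{eq:step}
u\ge\log2,\quad q(t)\le e^{-u}
\quad\Longrightarrow\quad
q\big(t+4C\sqrt{Mu}\big)\le e^{-u/\theta_1}.
\end{equation}

Set $s=C\sqrt{Mu}$. Assign the indices independently and uniformly to $k+1$ classes $J_0,\dots,J_k$, independently of $Z$. Each class has the law of $J$. Apply \eqref{eq:mcd} for each fixed value of $Z$, and then average. This shows that there is a deterministic partition $J_0,\dots,J_k$ for which the event
\[
\Omega_0=\bigcup_{j=0}^k\{|f_{J_j}-F|>s\}
\]
satisfies $\P(\Omega_0)\le2(k+1)e^{-2s^2/M}\le be^{-u/\theta_1}$. Fix this partition, and put
\[
A=\{f_{J_0}>m+t+3s\},\qquad B_j=\{f_{J_j}>m+t+s\},\quad 1\le j\le k.
\]
Outside $\Omega_0$ we have, for every $j$, the inclusions
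\[
\{F>m+t+4s\}\subset A\subset B_j\subset\{F>m+t\}.
\]
Suppose that the conclusion of \eqref{eq:step} fails. The inclusions then give
\[
(1-b)e^{-u/\theta_1}\le\P(A)\le(1+b)e^{-u}\le\tfrac23,
\qquad \max_j\P(B_j)\le(1+b)e^{-u},
\]
as well as
\[
\P\Big(\bigcap_jB_j\ \Big|\ A\Big)\ge1-\frac{\P(\Omega_0)}{\P(A)}\ge1-\frac b{1-b}\ge1-c .
\]
Hence (S) yields $(1+b)e^{-u}\ge\P(A)^\theta\ge(1-b)e^{-u\theta/\theta_1}$. Since $u\ge\log2$, this contradicts \eqref{eq:b}. So \eqref{eq:step} holds.

Let $u_n=\theta_1^{-n}\log2$ and $t_n=4C\sum_{j=0}^{n-1}\sqrt{Mu_j}$. As $q(0)\le1/2$, induction on \eqref{eq:step} gives $q(t_n)\le e^{-u_n}$. Also $t_n\le C_1\sqrt{Mu_n}$, where $C_1=4C\sum_{j\ge1}\theta_1^{j/2}$. Given $t\ge0$, let $x=t^2/(C_1^2M)$. If $u_n\le x<u_{n+1}$, then $q(t)\le e^{-u_n}\le e^{-\theta_1x}$. If $x<u_0$, then $q(t)\le1/2\le e^{-\theta_1x}$. This proves (a) with $\kappa=\theta_1/C_1^2$.

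\medskip\noindent\textit{Proof of (b).}
Let $\lambda=\sqrt{1-\rho}/(6\sqrt M)$, $\phi_J=e^{\lambda f_J/2}$ and $\Phi=e^{\lambda F/2}$. By (R), for every $J$,
\[
\|\phi_J-\phi_{J^c}\|_2^2\ge\Var(\phi_J-\phi_{J^c})\ge(1-\rho)\Var(\phi_J).
\]
Writing $\sd$ for standard deviation, we deduce that
\begin{equation}\label{eq:sd}
\sd(\Phi)\le\sd(\phi_J)+\|\phi_J-\Phi\|_2
\le\frac{2\|\phi_J-\Phi\|_2+\|\phi_{J^c}-\Phi\|_2}{\sqrt{1-\rho}} .
\end{equation}
For each fixed value of $Z$, Jensen's inequality and \eqref{eq:mcd} give
\[
\frac{\E_J(\phi_J-\Phi)^2}{\Phi^2}
=\E_Je^{\lambda(f_J-F)}-2\E_Je^{\lambda(f_J-F)/2}+1
\le e^{\lambda^2M/8}-1\le\frac{1-\rho}{144}.
\]
The sets $J$ and $J^c$ have the same law. Averaging \eqref{eq:sd} over $J$ and using the Cauchy--Schwarz inequality, we get $\sd(\Phi)\le\|\Phi\|_2/4$.

Now $e^{\lambda m/2}$ is a median of $\Phi$, and a median lies within one standard deviation of the mean. Thus
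\[
\|\Phi\|_2\le\E\Phi+\sd(\Phi)\le e^{\lambda m/2}+2\sd(\Phi)\le e^{\lambda m/2}+\tfrac12\|\Phi\|_2 .
\]
It follows that $\E e^{\lambda(F-m)}\le4$, and Markov's inequality finishes the proof.
\end{proof}

\begin{Cor}\label{Cor:agree}
Let $A$ and $B$ be sets of values of $Z$ such that every $z\in A$ and $z'\in B$ agree in fewer than $pM/2$ coordinates. Then
\[
\min\{\P(Z\in A),\P(Z\in B)\}\le
\begin{cases}
2\exp(-\kappa p^2M/16)&\text{under {\rm(S)}},\\
8\exp\big(-\sqrt{(1-\rho)M}/48\big)&\text{under {\rm(R)}}.
\end{cases}
\]
\end{Cor}

\begin{proof}
We may assume that $A$ is nonempty. The functions
\[
f_J(z)=\max_{w\in A}\#\{i\in J:\ z_i=w_i\}
\]
satisfy \eqref{eq:bd}. On $A$ we have $f_J=|J|$, so $F=pM$. On $B$ we have $f_J<pM/2$ for every $J$, so $F<pM/2$. Hence one of the two sets is contained in $\{|F-m|>pM/4\}$, and Proposition \ref{Pro:conc} applies.
\end{proof}

The exponent $\sqrt M$ under (R) is the origin of condition \eqref{eq:sqrt}. It is of the optimal order, however small $\rho$ is.

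\begin{Exa}\label{Exa:sharp}
Fix $b>0$. Let $\zeta=b\zeta_0/\sqrt M$, where $\zeta_0$ has density $e^{-|x|}/2$. Let $\xi_1,\dots,\xi_M$ be independent standard Gaussian variables, independent of $\zeta$, and put $Z_i=\ind\{\zeta+\xi_i>0\}$.

For a function $\phi$ of $Z_J$, set $\psi(x)=\E[\phi\mid\zeta=x]$. Then $\psi'(x)=\Cov(\phi,\sum_{i\in J}\xi_i\mid\zeta=x)$, so $\psi'(x)^2\le M\Var(\phi\mid\zeta=x)$. The law of $\zeta_0$ satisfies the Poincar\'e inequality with constant $4$, and therefore $\Var(\psi(\zeta))\le4b^2\Var(\phi)$. Since the $Z_i$ are independent given $\zeta$, condition (R) holds with $\rho=4b^2$ when $b<1/2$.

Given $\epsilon\in(0,1)$, let $A=\{z:\sum_iz_i>(1-\epsilon/2)M\}$ and $B=\{z:\sum_iz_i<\epsilon M/2\}$. Elements of $A$ and $B$ agree in fewer than $\epsilon M$ coordinates. Choose $x>0$ with $\P(\xi_1\le-x)\le\epsilon/4$. By symmetry and Markov's inequality,
\[
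\P(Z\in B)=\P(Z\in A)\ge\tfrac12\P(\zeta>x)=\tfrac14e^{-x\sqrt M/b}.
\]
\end{Exa}

\section{Proofs of the Main Results}

\subsection{Proof of Theorem \ref{Thm:crit}}

Let $Y$ have the partial matching property, with $\delta$, $\cL$ and $\ell_0$ as in Definition \ref{Def:match}. We measure how far apart two laws on a cube can be when each is close to $\mu_L$ in relative entropy.

For $K\ge1$, a \emph{$K$-pair at scale $L$} consists of a finite-valued random variable $W$ and probability measures $\nu^1_W,\nu^2_W$ on $\cA^{\Lambda_L}$, determined by $W$, such that
\begin{equation}\label{eq:pair}
\E\nu^j_W\le K\mu_L,\qquad \E D(\nu^j_W\|\mu_L)\le Ke_L,\qquad j=1,2.
\end{equation}
The first inequality is between measures. Let $\Delta_L(K)\in[0,1]$ be the supremum of $\E\,\db(\nu^1_W,\nu^2_W)$ over all such pairs. The main step is a contraction from one scale to a smaller one. Its constant does not depend on $K$.

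\begin{Lem}\label{Lem:rec}
Let $K\ge1$, $0<\epsilon\le1/(32K)$ and $\ell\ge\ell_0(\epsilon)$. For all sufficiently large $L\in\cL$,
\begin{equation}\label{eq:rec}
\Delta_L(K)\le\epsilon+\frac{d\ell}L+\Big(1-\frac\delta4\Big)\Delta_\ell(2K+2).
\end{equation}
\end{Lem}

\begin{proof}
Let $Q_1,\dots,Q_N$ be the cubes of Section \ref{se:crit}. Take $L\in\cL$ large enough that Definition \ref{Def:match}, applied with $35K$ in place of $K$, provides a set $G$. Since $e_L=o(L^d)$, we may also assume that
\begin{equation}\label{eq:large}
N\ge4,\qquad Ke_L\le(1-\log2)N .
\end{equation}
Fix a $K$-pair at scale $L$. Below, ``matched'' means $(\ell,\delta,\epsilon)$-matched.

\medskip\noindent\textit{Step 1: a coupling that matches some of the cubes.}
Call a value $w$ of $W$ \emph{good} if
\[
D(\nu^j_w\|\mu_L)\le8Ke_L\quad\text{and}\quad\nu^j_w(G^c)\le\tfrac14,\qquad j=1,2.
\]
By \eqref{eq:pair} and Markov's inequality, $W$ is good with probability at least $1-2(1/8+4K\epsilon)\ge1/2$.

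Fix a good $w$. Consider the nonnegative measures on matched pairs whose two marginals are dominated by $\nu^1_w$ and $\nu^2_w$. Let $\pi$ be one of largest total mass. We claim that this mass is at least $1/2$.

Suppose not. Let $A_j$ be the intersection of $G$ with the support of the residual measure, namely $\nu^j_w$ minus the $j$-th marginal of $\pi$. Each residual measure has mass greater than $1/2$, so $\nu^j_w(A_j)\ge1/4$. By \eqref{eq:binary},
\[
\log\frac1{\mu_L(A_j)}\le4(8Ke_L+\log2)\le35Ke_L .
\]
Hence some $y\in A_1$ and $y'\in A_2$ are matched. A small mass at $(y,y')$ can then be added to $\pi$, contrary to maximality. This proves the claim.

Complete $\pi$ to a coupling of $\nu^1_w$ and $\nu^2_w$, and use an arbitrary coupling when $w$ is not good. We obtain a triple $(W,U,V)$ with $\Law(U\mid W)=\nu^1_W$ and $\Law(V\mid W)=\nu^2_W$, in which $U$ and $V$ are matched with probability at least $1/4$. When they are matched, let $J$ be a set of $\lceil\delta N\rceil$ indices that witnesses this, chosen by a fixed rule. Otherwise let $J=\emptyset$. Then $|J|\le N/2$ and $\E|J|\ge\delta N/4$, so
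\begin{equation}\label{eq:tau}
\tau:=1-\frac{\E|J|}N\in\Big[\frac12,\ 1-\frac\delta4\Big].
\end{equation}
In all cases $U$ and $V$ differ at no more than $\epsilon L^d$ sites of $\bigcup_{i\in J}Q_i$.

\medskip\noindent\textit{Step 2: recoupling the other cubes.}
Write $U_i$ and $V_i$ for the restrictions to $Q_i$, viewed as elements of $\cA^{\Lambda_\ell}$. For $i\notin J$, define
\[
\alpha_i=\Law\big(U_i\mid W,J,\{U_j: j\in J\text{ or }j<i\}\big),\qquad
\beta_i=\Law\big(V_i\mid W,J,\{V_j: j\in J\text{ or }j<i\}\big).
\]
Keep $W$, $J$ and $\{(U_i,V_i)\}_{i\in J}$, and discard the rest of $U$ and $V$. For $i\notin J$ in increasing order, draw a new pair $(U_i,V_i)$ from an optimal $\db$-coupling of $\alpha_i$ and $\beta_i$, both evaluated at the values drawn so far. Finally, fill the sites outside $\bigcup_iQ_i$ in each configuration from their original conditional law given $W$, $J$ and the cubes of that configuration.

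This procedure preserves the law of $(W,J,U)$ and the law of $(W,J,V)$. Given $W$, it therefore produces a new coupling of $\nu^1_W$ and $\nu^2_W$. The cubes cover all but a fraction at most $d\ell/L$ of $\Lambda_L$, and $\ell^d/L^d\le1/N$. Hence, with expectations now taken under the new coupling,
\begin{equation}\label{eq:cost}
\E\,\db(\nu^1_W,\nu^2_W)\le\epsilon+\frac{d\ell}L+\frac1N\sum_{i=1}^N\E\big[\ind\{i\notin J\}\,\db(\alpha_i,\beta_i)\big].
\end{equation}

\medskip\noindent\textit{Step 3: the pair at scale $\ell$.}
Let $I$ be uniform on $\{1,\dots,N\}$ and independent of everything else, so that $\P(I\notin J)=\tau$. We claim that, under $\P(\cdot\mid I\notin J)$, the measures $\alpha_I,\beta_I$ form a $(2K+2)$-pair at scale $\ell$, indexed by the variable $(I,W,J,U,V)$. Given this claim, the last term in \eqref{eq:cost} is at most $\tau\Delta_\ell(2K+2)$, and \eqref{eq:rec} follows from \eqref{eq:tau}. By symmetry it suffices to check \eqref{eq:pair} for $\alpha_I$.

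By \eqref{eq:pair} and stationarity,
\[
\E[\ind\{i\notin J\}\,\alpha_i]=\P(U_i\in\cdot\,,\ i\notin J)\le K\mu_\ell .
\]
Since $\tau\ge1/2$, this gives $\E[\alpha_I\mid I\notin J]\le2K\mu_\ell$.

For the entropy bound, let $\bar U=(U_1,\dots,U_N)$, and let $\bar\mu$ be the law of $(Y_{Q_1},\dots,Y_{Q_N})$. On the support of $\bar\mu$, put $r=\log(\bar\mu/\mu_\ell^{\otimes N})$. By \eqref{eq:inf},
\[
\int r\,d\bar\mu=NH(Y_{\Lambda_\ell})-H(Y_{Q_1},\dots,Y_{Q_N})\le N\cE(\ell).
\]
The negative part satisfies $\int r^-d\bar\mu\le\int e^{-r}d\bar\mu\le1$, so $\int r^+d\bar\mu\le Ne_\ell$. As $\Law(\bar U)\le K\bar\mu$, we obtain from \eqref{eq:pair} that
\[
\E D\big(\Law(\bar U\mid W)\,\|\,\mu_\ell^{\otimes N}\big)
=\E D\big(\Law(\bar U\mid W)\,\|\,\bar\mu\big)+\E\, r(\bar U)
\le Ke_L+KNe_\ell .
\]
Conditioning also on $J$ increases the left-hand side by the conditional mutual information of $\bar U$ and $J$ given $W$. This is at most $H(J)\le N\log2$.

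For each value of $(W,J)$, apply the chain rule for relative entropy, listing first the cubes in $J$ and then the others in increasing order. Dropping the nonnegative terms that come from $J$, we get
\[
\sum_{i=1}^N\E\big[\ind\{i\notin J\}\,D(\alpha_i\|\mu_\ell)\big]
\le Ke_L+KNe_\ell+N\log2\le(K+1)Ne_\ell ,
\]
where the last step uses \eqref{eq:large} and $e_\ell\ge1$. Dividing by $N\tau\ge N/2$ gives
\[
\E[D(\alpha_I\|\mu_\ell)\mid I\notin J]\le(2K+2)e_\ell .
\]
This proves the claim and the lemma.
\end{proof}

The next lemma is a form of the argument of \citet{Sh79}. We give the proof because only a subsequence of scales is available.

\begin{Lem}\label{Lem:abi}
If $\inf_L\Delta_L(1)=0$, then $Y$ is Bernoulli.
\end{Lem}

\begin{proof}
Fix $L$, and call the sets $Lv+\Lambda_L$, $v\in\Z^d$, \emph{grid cubes}. Let $Y^\circ$ be the field whose restrictions to the grid cubes are independent, each with law $\mu_L$. We first show that
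\begin{equation}\label{eq:abi}
\db\big(\Law(Y_R),\Law(Y^\circ_R)\big)\le\Delta_L(1)
\end{equation}
whenever $R$ is a union of distinct grid cubes $R_1,\dots,R_n$. Let $\alpha_i=\Law(Y_{R_i}\mid Y_{R_1},\dots,Y_{R_{i-1}})$. Then $\E\alpha_i=\mu_L$, and by \eqref{eq:inf},
\[
\frac1n\sum_{i=1}^n\E D(\alpha_i\|\mu_L)=H(Y_{\Lambda_L})-\frac1nH(Y_R)\le e_L .
\]
So $(\alpha_I,\mu_L)$, with $I$ an independent uniform index, is a $1$-pair at scale $L$. Drawing $(Y_{R_i},Y^\circ_{R_i})$ successively from optimal couplings of $\alpha_i$ and $\mu_L$ proves \eqref{eq:abi}.

Now fix $\epsilon>0$ and an integer $n\ge2dL/\epsilon$. By the Rokhlin lemma for $\Z^d$ \citep{KW72}, an i.i.d.\ field of uniform variables has as a factor a random family of disjoint translates of $\Lambda_n$, called tiles, that covers the origin with probability at least $1-\epsilon$. Using a second, independent i.i.d.\ field, fill the tiles with independent samples from $\mu_n$. Put a fixed symbol at all other sites. The resulting field $Y'$ is a factor of an i.i.d.\ field, so it is Bernoulli by \ref{O1}.

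Condition on the tiles. For a tile $Q$, let $R(Q)$ be the union of the grid cubes inside $Q$. This set covers all but a fraction at most $2dL/n\le\epsilon$ of $Q$, and $Y'_{R(Q)}$ has the law of $Y_{R(Q)}$. For each of $Y'$ and $Y^\circ$, the restrictions to different sets $R(Q)$ are independent. We may therefore couple the two fields using \eqref{eq:abi}, independently for each tile. The tiles that cross the boundary of $\Lambda_{jL}$ cover a vanishing fraction of it as $j\to\infty$. Hence
\[
\limsup_{j\to\infty}\db\big(\Law(Y'_{\Lambda_{jL}}),\Law(Y^\circ_{\Lambda_{jL}})\big)\le\Delta_L(1)+2\epsilon .
\]
Together with \eqref{eq:abi} for $R=\Lambda_{jL}$, this gives $\db(Y,Y')\le2\Delta_L(1)+2\epsilon$. The right-hand side can be made arbitrarily small, so \ref{O2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:crit}]
Let $\Delta(K)=\limsup_{L\to\infty,\,L\in\cL}\Delta_L(K)$. In \eqref{eq:rec}, let $L\to\infty$ along $\cL$, then $\ell\to\infty$ along $\cL$, and then $\epsilon\to0$. This yields
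\[
\Delta(K)\le(1-\delta/4)\,\Delta(2K+2),\qquad K\ge1 .
\]
The number $\Delta=\sup_{K\ge1}\Delta(K)\in[0,1]$ thus satisfies $\Delta\le(1-\delta/4)\Delta$, so it is zero. Lemma \ref{Lem:abi} completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{Thm:ent}, \ref{Thm:hyp} and \ref{Thm:rho}}

It remains to pass from Corollary \ref{Cor:agree} to the partial matching property. A factor may depend on infinitely many coordinates of $X$, so we first approximate it by one that does not.

\begin{Lem}\label{Lem:verify}
Let $Y$ be a finite-valued factor of $X$. Then $Y$ has the partial matching property in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item The field $X$ is spreading.
\item We have $d=1$, $\rho^*(g)<1$ for some $g$, and $Y$ satisfies \eqref{eq:sqrt}.
\end{enumerate}
\end{Lem}

\begin{proof}
In case (a), let $g,k,c,\theta$ be as in Definition \ref{Def:spread}, let $p=1/(k+1)$, and let $\cL$ consist of all positive integers. In case (b), let $p=1/2$, and choose an infinite set $\cL$ along which $e_L/\sqrt L\to0$. In both cases put $\delta=p/2^{d+1}$.

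Fix $\epsilon\in(0,1)$. There are an integer $r\ge0$ and an $\cA$-valued factor $\widehat Y$ of $X$ such that $\widehat Y_0$ is $\cF(\{-r,\dots,r\}^d)$-measurable and $\P(\widehat Y_0\ne Y_0)\le\epsilon^2/4$. Set $\ell_0(\epsilon)=g+2r$. Fix $\ell\ge\ell_0(\epsilon)$ and $K\ge1$, and let $L\in\cL$ with $L\ge\ell$.

Among the cubes $Q_1,\dots,Q_N$, retain those of the form $\ell v+\Lambda_\ell$ with $v\in2\Z^d$. Their number $M$ is at least $N/2^d$. Let $Z_1,\dots,Z_M$ be the restrictions of $\widehat Y$ to the retained cubes. The $r$-neighborhoods of these cubes are $g$-separated. Hence $Z=(Z_1,\dots,Z_M)$ satisfies (S) in case (a), and (R) with $\rho=\rho^*(g)$ in case (b).

Let $\Gamma$ be the event that $Y$ and $\widehat Y$ differ at no more than $\epsilon L^d/2$ sites of $\Lambda_L$. By Markov's inequality, $\P(\Gamma^c)\le\epsilon/2$. Therefore the set
\[
G=\big\{y:\ \mu_L(y)>0,\ \P(\Gamma\mid Y_{\Lambda_L}=y)\ge\tfrac12\big\}
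\]
satisfies $\mu_L(G)\ge1-\epsilon$.

Let $A,B\subset G$ have $\mu_L$-measure at least $\exp(-Ke_L)$. Let $A'$ be the set of $z$ for which $\P(\{Z=z,\ Y_{\Lambda_L}\in A\}\cap\Gamma)>0$, and define $B'$ in the same way from $B$. By the definition of $G$,
\[
\min\{\P(Z\in A'),\P(Z\in B')\}\ge\tfrac12\exp(-Ke_L).
\]
As $L\to\infty$ along $\cL$ with $\ell$ fixed, we have $e_L=o(M)$ in case (a) and $e_L=o(\sqrt M)$ in case (b). So for all large $L\in\cL$, with a threshold that does not depend on $A$ or $B$, this lower bound exceeds the upper bound of Corollary \ref{Cor:agree}. Consequently some $z\in A'$ and $z'\in B'$ agree on at least $pM/2\ge\delta N$ cubes.

By the definition of $A'$, there is $y\in A$ that differs from $z$ at no more than $\epsilon L^d/2$ sites of the retained cubes. There is likewise $y'\in B$ for $z'$. On any $\lceil\delta N\rceil$ of the cubes where $z$ and $z'$ agree, $y$ and $y'$ differ at no more than $\epsilon L^d$ sites. Thus $y$ and $y'$ are $(\ell,\delta,\epsilon)$-matched.
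\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:ent} and \ref{Thm:hyp}]
By Lemma \ref{Lem:spread}, $X$ is spreading. By Lemma \ref{Lem:verify}(a) and Theorem \ref{Thm:crit}, every finite-valued factor of $X$ is Bernoulli. Take a refining sequence of finite partitions that generates the Borel $\sigma$-field of the state space. Recording the cell that contains $X_v$ defines an increasing sequence of finite-valued factors, which together generate the $\sigma$-field of $X$. The conclusion follows from \ref{O3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:rho}]
Combine Lemma \ref{Lem:verify}(b) with Theorem \ref{Thm:crit}.
\end{proof}

\end{document}
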